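\documentclass{article}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Vcat}{\V\mbox{-}\mathsf{cat}}
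\newcommand{\Rel}[1]{\mathsf{Rel}(#1)}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Two}{\mathbf{2}}
\newcommand{\yon}{\mathsf{y}}
\newcommand{\mult}{\mathsf{m}}
\newcommand{\id}{\mathit{id}}
\newcommand{\op}{\mathit{op}}
\newcommand{\rto}{\nrightarrow}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Todd}{T_{\mathrm{odd}}}

\title{Relation Liftings without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A locally monotone functor on preorders or posets is known to have a locally
monotone lifting to relations iff it preserves exact squares. We drop both
monotonicity assumptions, and work over an arbitrary quantale. A functor
preserves exact squares iff it has some functorial extension to relations and
the reversed lowerset functor is not one of its minors. The last condition
holds for every accessible functor, so that such a functor has at most one
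extension. We also prove that any functor on relations, whether or not it
sends maps to maps, is locally monotone or else has at least $2^\kappa$
elements on every large enough set $\kappa$. This bound is attained. Finally,
no class of squares characterises the functors that have an extension.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To define simulations of $T$-coalgebras, or the semantics of Moss's cover
modality~\cite{moss,bd}, one applies the functor $T$ to relations. For
preorders, the Extension Theorem of B\'{\i}lkov\'a, Kurz, Petri\c{s}an and
Velebil \cite[Theorem~5.3]{bkpv} says when this can be done compatibly with
composition. A 2-functor $T:\Pre\to\Pre$ lifts to a 2-functor on the category
$\Rel{\Pre}$ of monotone relations iff it satisfies the Beck-Chevalley
Condition (BCC), that is, iff it preserves exact squares. The same holds for
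posets and, by~\cite{bkpv2}, for categories enriched in a commutative quantale.

These theorems assume that both $T$ and its lifting are \emph{locally
monotone}, i.e., preserve the order on morphisms. The purpose of this paper is
to find out to what extent this is a consequence of functoriality alone. Let
$T$ be an ordinary functor, and call any ordinary functor on relations that
agrees with $T$ on maps an \emph{extension} of $T$. There is an obvious
obstruction. The functor $N$ that sends a poset to its lowersets, ordered by
\emph{reverse} inclusion, has an extension given by relational image, but it
is not locally monotone. We show that this is the only obstruction. Call $T$
\emph{tame} if $N$ is not a subquotient of $T(X\times(1+{-}))$ for any set $X$.
Our results are the following; the first two hold over every unital quantale,
commutative or not.
\begin{enumerate}
\item An arbitrary functor $T$ satisfies the BCC iff it is tame and has an
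extension. The extension is then unique (Theorem~\ref{th:extension}). All
locally monotone functors and all accessible functors are tame. In particular,
\emph{an accessible functor has an extension iff it satisfies the BCC}.
\item An arbitrary functor $F$ on relations, not assumed to extend anything,
is locally monotone as soon as $|F\kappa|<2^\kappa$ for arbitrarily large
cardinals $\kappa$ (Theorem~\ref{th:growth}). The bound is optimal. Hence the
endofunctors of $\Rel{\Pos}$ below this bound are all liftings of functors
satisfying the BCC, and those of $\Rel{\Set}$ are all Barr liftings.
\item Without tameness, the Extension Theorem cannot be repaired by changing
the squares: on $\Pre$, $\Pos$ or $\Set$, there is no class of squares whose
preservation is equivalent to the existence of an extension
(Theorem~\ref{th:nosquares}).
\end{enumerate}

Sections~2 and~3 recall relations and exact squares. Section~4 proves a
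universal property of the category of relations that assumes no monotonicity
and uses only strictly commuting squares. Section~5 proves the growth bound and
Section~6 the extension theorem. Section~7 contains the examples which show
that the results are sharp.

\medskip\noindent
{\bf Related work.}
A set functor has a locally monotone extension to $\Rel{\Set}$ iff it preserves
weak pullbacks, and that extension is the Barr lifting
\cite{barr,trnkova,ckw}; see~\cite{kv} for a survey. The closest work to ours
is that of Goncharov, Hofmann, Nora, Schr\"oder and Wild~\cite{ghnsw}. They
prove that every extension of an \emph{elementwise bounded} set functor, for
example an accessible one, is locally monotone, and that the powerset functor
has exactly three extensions. They work over $\Set$, and their functors on
relations send maps to maps. The idea of taking many copies of each element and
looking at supports, used in Section~\ref{sec:extension}, is theirs, and we
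recover their theorem on elementwise bounded functors in
Remark~\ref{rem:set}. The counting in Section~\ref{sec:growth} is the fooling
set argument for set disjointness from communication complexity~\cite{kn}.

Describing a lifting by means of the Yoneda embedding, as in
Section~\ref{sec:universal}, is standard. For lax extensions of 2-functors,
over any quantaloid, see Lai and Tholen~\cite{lt}.

\section{Monotone relations}

This section fixes notation; see \cite{bkpv2,stubbe} for background. Let $\V$
be a \emph{quantale}: a complete lattice with an associative operation
$\otimes$ that preserves suprema in each variable and has a unit $I\neq\bot$.
The reader may keep in mind the two-element chain $\V=\Two$.

A \emph{$\V$-category} $\A$ is a set of objects with values $\A(a,a')\in\V$
such that $I\le\A(a,a)$ and $\A(a,a')\otimes\A(a',a'')\le\A(a,a'')$. We write
$|\A|$ for the number of objects. A \emph{map} $f:\A\to\B$ is a function with
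$\A(a,a')\le\B(fa,fa')$. The \emph{underlying preorder} of $\A$ has $a\le a'$
iff $I\le\A(a,a')$, and maps are ordered pointwise. We regard each preorder as
a $\V$-category with values $I$ and $\bot$, and each set, in particular each
cardinal, as a discrete preorder.

Throughout, $\CC$ is either the category $\Vcat$ of $\V$-categories and maps,
or its full subcategory of those whose underlying preorder is a poset. For
$\V=\Two$ these are $\Pre$ and $\Pos$. \emph{The word ``functor'' always means
an ordinary functor.}

\subsection{The functor $({-})_\diamond:\CC\to\Rel{\CC}$}

A \emph{relation} $R:\A\rto\B$ consists of values $R(b,a)\in\V$ such that
$\B(b',b)\otimes R(b,a)\otimes\A(a,a')\le R(b',a')$. Relations are ordered
pointwise and compose by
\[
(S\cdot R)(c,a)=\bigvee_b S(c,b)\otimes R(b,a),
\]
with $\A({-},{-})$ as the identity on $\A$. This gives a category $\Rel{\CC}$
enriched in posets. A map $f:\A\to\B$ induces the adjoint relations
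$f_\diamond\dashv f^\diamond$ with $f_\diamond(b,a)=\B(b,fa)$ and
$f^\diamond(a,b)=\B(fa,b)$. The assignment $({-})_\diamond$ is a functor, we
have $f\le g$ iff $f_\diamond\le g_\diamond$, and
\begin{equation}\label{eq:subst}
(g^\diamond\cdot R\cdot f_\diamond)(c,a)=R(gc,fa).
\end{equation}

\begin{definition}
An \emph{extension} of a functor $T:\CC\to\CC$ is a functor
$F:\Rel{\CC}\to\Rel{\CC}$ with $F\A=T\A$ and $F(f_\diamond)=(Tf)_\diamond$ for
all $\A$ and $f$. A \emph{lifting} of $T$ is a locally monotone extension.
\end{definition}

\subsection{The Kleisli description}

Let $\LL\A$ have as objects the relations $W:1\rto\A$, and let $\LL\A(W,W')$ be
the largest $v$ with $W(a)\otimes v\le W'(a)$ for all $a$. Its underlying
preorder is the pointwise order, so $\LL\A$ is in $\CC$. For $\V=\Two$ it is
the poset of lowersets of $\A$. The Yoneda map $\yon_\A:a\mapsto\A({-},a)$
satisfies $\LL\A(\yon_\A a,W)=W(a)$. A relation $R:\A\rto\B$ gives maps
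\[
R^\sharp:\A\to\LL\B,\quad a\mapsto R({-},a),
\qquad\qquad
R^\dagger:\LL\A\to\LL\B,\quad W\mapsto R\cdot W .
\]
The assignment $({-})^\dagger$ is a functor $\Rel{\CC}\to\CC$, and $R\le S$ iff
$R^\sharp\le S^\sharp$. Evaluating both sides gives
\begin{gather}
(f_\diamond)^\sharp=\yon_\B f,\qquad
R^\dagger\yon_\A=R^\sharp,\qquad
(S\cdot R)^\sharp=S^\dagger R^\sharp,\qquad
(\yon_\A^\diamond)^\sharp=1_{\LL\A},\label{eq:sharp}\\
R=\yon_\B^\diamond\cdot(R^\sharp)_\diamond,\qquad\qquad
R\cdot\yon_\A^\diamond=\yon_\B^\diamond\cdot(R^\dagger)_\diamond.\label{eq:elem}
\end{gather}
With $\LL f=(f_\diamond)^\dagger$ and $\mult_\A=(\yon_\A^\diamond)^\dagger$ we
obtain a monad $(\LL,\yon,\mult)$ on $\CC$ whose Kleisli category is
$\Rel{\CC}$. By the general theory of monads~\cite{street}, extensions of $T$
are therefore in bijection with \emph{distributive laws}, that is, ordinary
natural transformations $\sigma:T\LL\to\LL T$ with $\sigma\cdot T\yon=\yon T$
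and $\sigma\cdot T\mult=\mult T\cdot\LL\sigma\cdot\sigma\LL$.

\section{Exact squares}

Exact squares are due to Guitart~\cite{guitart}. We define them by an equation,
so that it makes sense to ask whether an arbitrary functor preserves them.

\begin{definition}
A square $(p_0,p_1;f,g)$ of maps
\[
\xymatrix{
\mathscr{P}\ar[r]^{p_1}\ar[d]_{p_0} & \B\ar[d]^{g}\\
\A\ar[r]_{f} & \C
}
\]
is \emph{exact} if
$(p_0)_\diamond\cdot(p_1)^\diamond=f^\diamond\cdot g_\diamond$. It is
\emph{strict} if $fp_0=gp_1$. A functor $T:\CC\to\CC$ satisfies the \emph{BCC}
if it sends exact squares to exact squares.
\end{definition}

By adjointness, exactness implies $fp_0\le gp_1$. So these are the exact lax
squares of~\cite{bkpv}.

Let $\Two\cdot\A$ have objects $(i,a)$ with $i\in\{0,1\}$, the value from
$(i,a)$ to $(j,a')$ being $\A(a,a')$ if $i\le j$ and $\bot$ otherwise. Write
$\iota_0,\iota_1:\A\to\Two\cdot\A$ for the inclusions and
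$\nabla:\Two\cdot\A\to\A$ for the projection. If $f\le g:\A\to\B$, then there
is a map $h:\Two\cdot\A\to\B$ with $h\iota_0=f$ and $h\iota_1=g$.

\begin{lemma}\label{lem:squares}
For every $\A$ and every map $s:\A\to\B$, these squares are strict and exact:
\[
\begin{array}{llll}
\mathrm{(E1)} & (1_\A,\iota_0;\,1_\A,\nabla), \qquad&
\mathrm{(E2)} & (1_\A,1_\A;\,\yon_\A,\yon_\A),\\[2pt]
\mathrm{(E3)} & (s,\yon_\A;\,\yon_\B,\LL s), &
\mathrm{(E4)} & (1_\A,\yon_{\LL\A}\yon_\A;\,\yon_\A,\mult_\A).
\end{array}
\]
\end{lemma}

\begin{proof}
Strictness is clear for (E1) and (E2), and follows from~\eqref{eq:sharp} for
(E3) and (E4). For exactness of (E1), note that
$\iota_0^\diamond(a,(j,a'))=\A(a,a')=\nabla_\diamond(a,(j,a'))$. For (E2), note
that $\LL\A(\yon_\A a,\yon_\A a')=\A(a,a')$. Exactness of (E3) and (E4) is the
second equation of~\eqref{eq:elem} for $R=s_\diamond$ and for
$R=\yon_\A^\diamond$, respectively.
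\end{proof}

\section{The universal property of $({-})_\diamond$}
\label{sec:universal}

The next theorem sharpens \cite[Theorem~4.1]{bkpv}. The functor $G$ is not
assumed to be locally monotone, and only strict squares have to be tested.

\begin{theorem}\label{th:universal}
Let $\KK$ be a category enriched in posets and $G:\CC\to\KK$ a functor. The
following are equivalent:
\begin{enumerate}
\item $G=H\circ({-})_\diamond$ for a locally monotone functor
$H:\Rel{\CC}\to\KK$.
\item Each $Gf$ has a right adjoint $(Gf)^r$, and
$Gp_0\cdot(Gp_1)^r=(Gf)^r\cdot Gg$ for every exact square.
\item The same as 2., for strict exact squares only.
\end{enumerate}
In this case $G$ is locally monotone, and
\begin{equation}\label{eq:H}
H(R)=(G\yon_\B)^r\cdot G(R^\sharp)\qquad\mbox{for }R:\A\rto\B
\end{equation}
is the only functor, locally monotone or not, with $G=H\circ({-})_\diamond$.
\end{theorem}

\begin{proof}
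A locally monotone $H$ preserves adjunctions, so $H(f^\diamond)=(Gf)^r$. Hence
1.\ implies~2. Trivially 2.\ implies~3.

Assume 3. By (E1) we have $(G\iota_0)^r=G\nabla$. The counit of this adjunction
gives
\[
G\iota_0=G\iota_0\cdot G\nabla\cdot G\iota_1\le G\iota_1 .
\]
Every pair $f\le g$ has the form $h\iota_0,h\iota_1$, so $G$ is locally
monotone. Define $H\A=G\A$ and define $H(R)$ by~\eqref{eq:H}. Then $H$ is
monotone on relations. By (E2),
$H(f_\diamond)=(G\yon_\B)^r\cdot G\yon_\B\cdot Gf=Gf$; in particular $H$
preserves identities. Let $R:\A\rto\B$ and $S:\B\rto\C$, and put $s=S^\sharp$.
By~\eqref{eq:elem},
$\mult_\C\,\LL s=(\yon_\C^\diamond\cdot s_\diamond)^\dagger=S^\dagger$. Thus
\begin{align*}
H(S)\cdot H(R)
&=(G\yon_\C)^r\cdot Gs\cdot(G\yon_\B)^r\cdot G(R^\sharp)\\
&=(G\yon_\C)^r\cdot(G\yon_{\LL\C})^r\cdot G\LL s\cdot G(R^\sharp)
&&\mbox{by (E3)}\\
&=(G\yon_\C)^r\cdot G\mult_\C\cdot G\LL s\cdot G(R^\sharp)
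&&\mbox{by (E4)}\\
&=(G\yon_\C)^r\cdot G(S^\dagger R^\sharp)=H(S\cdot R).
\end{align*}
This proves 1. Finally, let $H'$ be any functor with
$G=H'\circ({-})_\diamond$. By~\eqref{eq:elem},
$H'(R)=H'(\yon_\B^\diamond)\cdot G(R^\sharp)$. Since $G$ is locally monotone,
so is $H'$. Hence $H'(\yon_\B^\diamond)=(G\yon_\B)^r$ and $H'=H$.
\end{proof}

\section{Automatic monotonicity}
\label{sec:growth}

In this section $\MM$ is any full subcategory of $\Rel{\Vcat}$ that contains
all sets, and $F:\MM\to\Rel{\Vcat}$ is any functor. We do not assume that $F$
sends relations of the form $f_\diamond$ to relations of this form.

\begin{lemma}\label{lem:defect}
If $F$ is not locally monotone, then there are a nonempty set $X$, relations
$R\le S:X\rto\B$ in $\MM$, and objects $x$ of $FX$ and $z$ of $F\B$ such that
\begin{equation}\label{eq:defect}
FR(z,x)\not\le\beta,\qquad\mbox{where }\beta=FS(z,x).
\end{equation}
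\end{lemma}

\begin{proof}
Take $R'\le S':\A\rto\B$ with $FR'\not\le FS'$. Let $X$ be the set of objects
of $\A$ and $e:X\to\A$ the identity on objects. Then
$e_\diamond\cdot e^\diamond=\id$. Put $R=R'\cdot e_\diamond$ and
$S=S'\cdot e_\diamond$. Since $FR'=FR\cdot F(e^\diamond)$ and
$FS'=FS\cdot F(e^\diamond)$, we have $FR\not\le FS$. In particular $R\ne S$, so
$X$ is nonempty.
\end{proof}

The following construction turns one failure of monotonicity into a test for
inclusion of lowersets.

\begin{construction}\label{con:test}
For a set $X$ and a poset $K$ let
\[
X_K=X\times(1+K),
\]
and let $\pi:X_K\to X$ be the projection. The point of $1$ is incomparable with
the points of $K$. For a lowerset $A\subseteq K$, write $j_A:X_A\to X_K$ for
the inclusion. Given $R\le S:X\rto\B$, define $\Delta_A:X\rto X_K$ and
$\Sigma_A:X_K\rto\B$ by
\[
\Delta_A((\xi',k),\xi)=
\begin{cases} I&\mbox{if }\xi'=\xi,\ k\in 1+A,\\ \bot&\mbox{otherwise,}\end{cases}
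\qquad
\Sigma_A(b,(\xi,k))=
\begin{cases} R(b,\xi)&\mbox{if }k\in 1+A,\\ S(b,\xi)&\mbox{otherwise.}\end{cases}
\]
These are relations because $A$ is a lowerset and $R\le S$. For lowersets $A$
and $B$ we have
$(\Sigma_A\cdot\Delta_B)(b,\xi)=\bigvee_{k\in1+B}\Sigma_A(b,(\xi,k))$, and so
\begin{equation}\label{eq:test}
\Sigma_A\cdot\Delta_B=
\begin{cases} R&\mbox{if }B\subseteq A,\\ S&\mbox{otherwise.}\end{cases}
\end{equation}
\end{construction}

\begin{definition}
A functor $F$, on relations or on maps, is \emph{subexponential} if
$|F\kappa|<2^\kappa$ for arbitrarily large cardinals $\kappa$.
\end{definition}

\begin{theorem}\label{th:growth}
Every subexponential functor $F:\MM\to\Rel{\Vcat}$ is locally monotone.
\end{theorem}

\begin{proof}
Suppose $F$ is not locally monotone, and take the data of
Lemma~\ref{lem:defect}. Let $\kappa$ be an infinite cardinal with
$\kappa\ge|X|$ and $\kappa\ge|\V|$. We prove that $|F\kappa|\ge2^\kappa$.

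Apply Construction~\ref{con:test} to a set $K$ of cardinality $\kappa$. Then
$X_K$ is a set of cardinality $\kappa$. Transporting along a bijection, we may
regard the relations as $\Delta_A:X\rto\kappa$ and $\Sigma_A:\kappa\rto\B$. For
each $A\subseteq K$, equation~\eqref{eq:test} gives
\[
FR(z,x)=\bigvee_{w} F\Sigma_A(z,w)\otimes F\Delta_A(w,x).
\]
By~\eqref{eq:defect} there is an object $w_A$ of $F\kappa$ such that
\begin{equation}\label{eq:fool}
F\Sigma_A(z,w_A)\otimes v_A\not\le\beta,\qquad\mbox{where }v_A=F\Delta_A(w_A,x).
\end{equation}
The function $A\mapsto(w_A,v_A)$ is injective. Indeed, suppose that
$(w_A,v_A)=(w_B,v_B)$ with $A\neq B$, say $B\not\subseteq A$. Then
\[
F\Sigma_A(z,w_A)\otimes v_A
=F\Sigma_A(z,w_A)\otimes F\Delta_B(w_A,x)
\le F(\Sigma_A\cdot\Delta_B)(z,x)=\beta,
\]
contrary to~\eqref{eq:fool}. Hence $2^\kappa\le|F\kappa|\cdot|\V|$. Since
$|\V|<2^\kappa$, it follows that $|F\kappa|\ge2^\kappa$.
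\end{proof}

\begin{corollary}\label{cor:classification}
\begin{enumerate}
\item Every subexponential functor $\Rel{\Pos}\to\Rel{\Pos}$ is the lifting of
a unique functor $T:\Pos\to\Pos$, and $T$ satisfies the BCC.
\item Every subexponential functor $\Rel{\Set}\to\Rel{\Set}$ is the Barr
lifting of a unique set functor, which preserves weak pullbacks.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{th:growth}, such a functor $F$ is locally monotone, so it
preserves adjunctions. Each left adjoint in $\Rel{\Pos}$ is $f_\diamond$ for a
unique monotone map $f$ \cite[Remark~2.6]{bkpv}, and this applies in particular
to relations between sets. So $F(f_\diamond)=(Tf)_\diamond$ defines a functor
$T$, of which $F$ is a locally monotone extension. Now 1.\ follows from
Theorem~\ref{th:universal}, and 2.\ from the classical theorem on set functors
quoted in the introduction.
\end{proof}

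\begin{remark}
There is also a finite version. Let $\V=\Two$, and let $F$ be defined only on
relations between finite preorders, or between finite sets. If $F$ is not
locally monotone, then there is $c$ such that $|Fn|\ge2^{n-c}$ for all
$n\ge c$.

To see this, note that $X$ in Lemma~\ref{lem:defect} is now finite. Passing
from $R$ to $S$ one element of $X$ at a time, we may assume that
$R({-},\xi)=S({-},\xi)$ for all $\xi$ except one, say $\xi_0$.
Then~\eqref{eq:test} remains true when $X_K$ is replaced by its subset
$(X\times1)\cup(\{\xi_0\}\times K)$, which has $|X|+|K|$ elements. In the proof
above all $v_A$ equal $1$, so $A\mapsto w_A$ is injective. Take $c=|X|$.
\end{remark}

\section{The extension theorem}
\label{sec:extension}

Let $N:\Pos\to\Pos$ send $K$ to the set of its lowersets, ordered by reverse
inclusion, and let $Nf(A)$ be the lowerset generated by $f[A]$. This functor is
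not locally monotone: the maps $0\le1:1\to\Two$ send the full lowerset to
$\{0\}$ and $\{0,1\}$, and $\{0\}\not\le\{0,1\}$ in $N\Two$.

For a functor $T:\CC\to\CC$ and a set $X$, let $T_X:\Pos\to\Pre$ send $K$ to
the underlying preorder of $T(X_K)$, and $f$ to $T(1_X\times(1+f))$.

\begin{definition}
A functor $M:\Pos\to\Pos$ is a \emph{minor} of $T$ if, for some set $X$, there
are a subfunctor $Q$ of $T_X$, carrying the induced preorders, and a natural
transformation $q:Q\to M$ whose components are monotone surjections. The
functor $T$ is \emph{tame} if $N$ is not a minor of $T$.
\end{definition}

Recall that $T$ is \emph{accessible} if it preserves $\lambda$-filtered
colimits for some infinite regular cardinal $\lambda$.

\begin{proposition}\label{prop:tame}
A functor $T:\CC\to\CC$ is tame if it is locally monotone, or subexponential,
or accessible.
\end{proposition}

\begin{proof}
If $T$ is locally monotone, then so is each $T_X$, and hence so is each minor.
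But $N$ is not.

If $N$ is a minor of $T$ by means of $X$, then $|T(X_K)|\ge2^{|K|}$ for all
sets $K$. This forces $X\neq\emptyset$, and gives $|T\kappa|\ge2^\kappa$ for
all infinite $\kappa\ge|X|$. So $T$ is not subexponential.

Finally, we show that a functor $T$ that preserves $\lambda$-filtered colimits
is subexponential. A set $\kappa$ is the $\lambda$-filtered colimit in $\CC$ of
its subsets of cardinality less than $\lambda$, and colimit cocones in $\CC$
are jointly surjective. So, for infinite $\kappa$, we have
$|T\kappa|\le\kappa^\lambda\cdot\mu$, where $\mu=\sup_{\nu<\lambda}|T\nu|$. If
$\kappa=\theta^\lambda$ with $\theta\ge\mu+2$, this gives $|T\kappa|\le\kappa$.
\end{proof}

\begin{theorem}\label{th:extension}
For an arbitrary functor $T:\CC\to\CC$ the following are equivalent:
\begin{enumerate}
\item $T$ has a lifting.
\item $T$ satisfies the BCC.
\item $T$ sends strict exact squares to exact squares.
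\item $T$ is tame and has an extension.
\item $T$ is tame and there is a distributive law $T\LL\to\LL T$.
\end{enumerate}
In this case $T$ is locally monotone and has exactly one extension, namely
\[
\ol{T}(R)=(T\yon_\B)^\diamond\cdot(TR^\sharp)_\diamond
\qquad\mbox{for }R:\A\rto\B .
\]
\end{theorem}

The main step is to find a copy of $N$ inside $T$. The next lemma provides its
fibres.

\begin{lemma}\label{lem:fibres}
Suppose that $T$ has an extension $F$ that is not locally monotone. Then there
are a set $X$ and, for every poset $K$ and lowerset $A\subseteq K$, a nonempty
set $Q_A(K)$ of objects of $T(X_K)$, such that:
\begin{enumerate}
\item[(i)] $Q_A(K)$ is contained in the image of $Tj_A$.
\item[(ii)] If $h:X_K\to X_{K'}$ is monotone, $\pi h=\pi$, and $h[X_A]$
generates the lowerset $X_{A'}$, then $Th$ maps $Q_A(K)$ into $Q_{A'}(K')$.
\item[(iii)] If $w\in Q_A(K)$, $w'\in Q_B(K)$, $w\le w'$, and $w$ is in the
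image of $Tj_D$ for a lowerset $D\subseteq K$, then $B\subseteq D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the data of Lemma~\ref{lem:defect} and apply Construction~\ref{con:test}.
For every lowerset $D$ we have
$\Sigma_D\cdot(j_D)_\diamond=R\cdot(\pi j_D)_\diamond$. Applying $F$ and
using~\eqref{eq:subst}, we obtain
\begin{equation}\label{eq:support}
F\Sigma_D(z,w)=FR(z,T\pi(w))\qquad\mbox{for all $w$ in the image of $Tj_D$.}
\end{equation}
For $\gamma\in\V$, let $Q^\gamma_A(K)$ consist of those $w$ in the image of
$Tj_A$ for which
\begin{equation}\label{eq:Q}
\gamma\le F\Delta_A(w,x)\qquad\mbox{and}\qquad
FR(z,T\pi(w))\otimes\gamma\not\le\beta .
\end{equation}
We check (i)--(iii) for every $\gamma$, and then choose $\gamma$ so that all
the sets are nonempty. Property (i) holds by definition.

For (ii), let $w\in Q^\gamma_A(K)$. Since $h$ restricts to a map
$X_A\to X_{A'}$, the object $Th(w)$ is in the image of $Tj_{A'}$. The
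assumptions on $h$ give $h_\diamond\cdot\Delta_A=\Delta_{A'}$, and hence
\[
F\Delta_{A'}(Th(w),x)=((Th)_\diamond\cdot F\Delta_A)(Th(w),x)
\ge F\Delta_A(w,x)\ge\gamma .
\]
The second condition of~\eqref{eq:Q} is preserved because $\pi h=\pi$.

For (iii), since $F\Delta_B$ is a relation and $w\le w'$, we have
$F\Delta_B(w,x)\ge F\Delta_B(w',x)\ge\gamma$. By~\eqref{eq:support},
\[
F(\Sigma_D\cdot\Delta_B)(z,x)\ge F\Sigma_D(z,w)\otimes F\Delta_B(w,x)
\ge FR(z,T\pi(w))\otimes\gamma .
\]
The right-hand side is not below $\beta=FS(z,x)$. So
$\Sigma_D\cdot\Delta_B\neq S$, and $B\subseteq D$ by~\eqref{eq:test}.

It remains to choose $\gamma$. Suppose that for every $\gamma$ there are
$K_\gamma$ and $A_\gamma$ with $Q^\gamma_{A_\gamma}(K_\gamma)=\emptyset$. Since
$\V$ is a set, there is a set $K$ at least as large as every $A_\gamma$. A
surjection $1+K\to1+A_\gamma$ induces a map $h:X_K\to X_{K_\gamma}$ with
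$\pi h=\pi$ and with image $X_{A_\gamma}$. By (ii), $Q^\gamma_K(K)$ is empty
for every $\gamma$. On the other hand, $j_K$ is the identity, so
\eqref{eq:test} and~\eqref{eq:support} give
\[
FR(z,x)=\bigvee_w FR(z,T\pi(w))\otimes F\Delta_K(w,x).
\]
By~\eqref{eq:defect}, the term for some $w$ is not below $\beta$. This $w$
belongs to $Q^\gamma_K(K)$ for $\gamma=F\Delta_K(w,x)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:extension}]
Apply Theorem~\ref{th:universal} to $\KK=\Rel{\CC}$ and $Gf=(Tf)_\diamond$.
This gives the equivalence of 1., 2.\ and~3., and shows that they imply the
last sentence of the theorem. By Proposition~\ref{prop:tame} they therefore
imply~4. Conditions 4.\ and 5.\ are equivalent since $\Rel{\CC}$ is the Kleisli
category of $\LL$.

Assume 4., and suppose that the given extension is not locally monotone. Take
the sets $Q_A(K)$ of Lemma~\ref{lem:fibres}. By (i), and (iii) with $D=A$,
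\[
w\in Q_A(K),\quad w'\in Q_B(K),\quad w\le w'
\qquad\Longrightarrow\qquad B\subseteq A .
\]
In particular, for fixed $K$ these sets are pairwise disjoint. Let $QK$ be
their union, and let $q_K:QK\to NK$ take the value $A$ on $Q_A(K)$. It is
monotone by the displayed implication, and surjective because every $Q_A(K)$ is
nonempty. By (ii) with $h=1_X\times(1+f)$, the map $T_Xf$ sends $Q_A(K)$ into
$Q_{Nf(A)}(K')$ for each monotone $f:K\to K'$. So $Q$ is a subfunctor of $T_X$
and $q$ is natural. This contradicts tameness. Hence the extension is a
lifting, and 1.\ holds.
\end{proof}

Following~\cite{ghnsw}, call $T$ \emph{elementwise bounded} if for every set
$X$ there is a set $J$ with at least two elements such that each object of
$T(X\times J)$ is in the image of $TE\to T(X\times J)$ for some subset
$E\subseteq X\times J$ that contains no $\{\xi\}\times J$.

\begin{corollary}\label{cor:main}
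Let $T:\CC\to\CC$ be locally monotone, or accessible, or subexponential, or
elementwise bounded. Then $T$ has an extension iff it satisfies the BCC, and it
has at most one extension.
\end{corollary}

\begin{proof}
The first three cases follow from Theorem~\ref{th:extension} and
Proposition~\ref{prop:tame}. In the last case it suffices, by the same theorem,
to show that every extension is locally monotone. Otherwise, take $X$ from
Lemma~\ref{lem:fibres} and write the corresponding set $J$ as $1+K$. Choose
$k\in K$ and $w\in Q_K(K)$, and let $E$ be a subset for $w$ as in the
definition. Since $E$ misses a point of each $\{\xi\}\times J$, there is a
permutation $h$ of $X_K$ with $\pi h=\pi$ and
$h[E]\subseteq X_{K\setminus\{k\}}$. Then $Th(w)$ is in the image of
$Tj_{K\setminus\{k\}}$, and it belongs to $Q_K(K)$ by (ii). Now (iii) gives
$K\subseteq K\setminus\{k\}$, which is absurd.
\end{proof}

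\begin{remark}\label{rem:set}
If $K$ ranges over sets only, the proofs above apply to a set functor $T$ and
an extension $F:\Rel{\Set}\to\Rel{\Set}$, since all the objects that occur are
then sets. They show that, if $F$ is not locally monotone, then the powerset
functor is a subquotient of some $T(X\times(1+{-}))$, and $T$ is not
elementwise bounded. The second conclusion is the theorem of~\cite{ghnsw}.
\end{remark}

\section{Examples}

\begin{example}
The functor $\A\mapsto\A^\op$ on $\Pre$ and the functor that replaces a
preorder by its underlying set are subexponential and not locally monotone. So
they have no extension at all. The powerset functor with the Egli-Milner
preorder satisfies the BCC~\cite[Section~6]{bkpv}. So it has exactly one
extension to $\Rel{\Pre}$, although the powerset functor on $\Set$ has
three~\cite{ghnsw}.
\end{example}

The remaining examples rest on one observation. For any functor
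$H:\Rel{\CC}\to\CC$, the functor $Tf=H(f_\diamond)$ has the extension
$R\mapsto(HR)_\diamond$.

\begin{example}[The bound $2^\kappa$ is optimal]
Let $H\A$ be the \emph{set} of objects of $\LL\A$, and let $HR=R^\dagger$. The
resulting $T$ sends the two maps $0\le1:1\to\Two$ to distinct, hence
incomparable, maps. So neither $T$ nor its extension is locally monotone. For
infinite $\kappa\ge|\V|$ we have $|T\kappa|=|\V|^\kappa=2^\kappa$. Thus, for
every quantale, the strict inequality in Theorem~\ref{th:growth} and
Corollary~\ref{cor:main} cannot be relaxed to $|F\kappa|\le2^\kappa$.

Uniqueness also fails at this size. For $\V=\Two$, a second extension of $T$
relates $W$ to $R^\dagger W$ if $W=\emptyset$ or $R^\dagger W\ne\emptyset$, and
to nothing otherwise. It preserves composition because $R^\dagger$ preserves
the empty lowerset. Compare the extensions of the powerset functor
in~\cite{ghnsw}.
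\end{example}

\begin{example}[Tameness is optimal]
Let $\CC=\Pos$. Taking $H\A=(\LL\A)^\op$ and $HR=R^\dagger$ shows that $N$ has
an extension. It does not satisfy the BCC, since it is not locally monotone. So
if a class of functors is closed under minors, and all its members with an
extension satisfy the BCC, then it consists of tame functors.

The tame functors are themselves closed under minors, so they form the largest
such class. Indeed, a minor of a minor of $T$ is a subquotient of
$K\mapsto T(X\times(1+Y\times(1+K)))$ for some sets $X$ and $Y$. The argument
$X+X\times Y\times(1+K)$ of $T$ is a retract of $(X+X\times Y)_K$, naturally in
$K$. So a minor of a minor is a minor.
\end{example}

\begin{example}[Posets of bounded size do not suffice]
Let $\CC=\Pos$ and let $\lambda$ be an infinite cardinal. Let $H\A$ be the set
of relations $\lambda\rto\A$, with all those that factor through a poset of
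cardinality less than $\lambda$ identified to one point. Relations act by
composition. The resulting $T$ has $T\A=1$ whenever $|\A|<\lambda$.

If $\id_\lambda$ factors through $\B$, then distinct elements of $\lambda$ are
related to themselves by way of distinct elements of $\B$, so $|\B|\ge\lambda$.
Therefore $H$ sends the relations $\emptyset\le\id_\lambda$ to distinct
functions, and the extension is not locally monotone. Hence the words
``arbitrarily large'' cannot be dropped from the definition of subexponential
functors. Nor can the size of $X$ be bounded in the definition of minors: this
$T$ is not tame, but for $|X|<\lambda$ the poset $T_X1$ has one element and
$N1$ has two.
\end{example}

One might still hope that the functors with an extension are those that
preserve some other class of squares. This is not the case.

\begin{theorem}\label{th:nosquares}
On each of $\Pre$, $\Pos$ and $\Set$, there is a functor that has an extension
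and has a coproduct summand without one. Consequently, there is no class
$\mathcal{S}$ of squares such that a functor has an extension iff it sends
every square in $\mathcal{S}$ to an exact square.
\end{theorem}

\begin{proof}
If $T+T'$ sends a square to an exact square, then so does $T$, because elements
of different summands are incomparable. So the second statement follows from
the first.

Let $H\A$ be the vector space over $\mathbb{Z}/2$ with one basis element $[W]$
for each nonempty lowerset $W$ of $\A$, regarded as a set. Put $[\emptyset]=0$,
and let $HR$ be the linear map $[W]\mapsto[R^\dagger W]$. Then $H$ is a functor
on relations, so $Tf=H(f_\diamond)$ has an extension. Since $\LL f$ preserves
nonemptiness, $Tf$ preserves the sum of the coefficients. Thus $T$ is the
coproduct of two subfunctors, consisting of the sums of an even and of an odd
number of basis elements. We show that the second one, $\Todd$, has no
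extension. Only sets occur in the argument, so it covers all three categories.

Suppose that $F$ is an extension of $\Todd$. For a relation $R$ between sets,
write $FR[t]$ for the set of elements to which $FR$ relates $t$. We have
$\Todd\emptyset=\emptyset$, so $F$ sends empty relations, which factor through
$\emptyset$, to empty relations. The set $\Todd1$ has a single element $*$.
Write $i_p$ for the map from $1$ with value $p$, and consider
\[
t=[\{a\}]+[\{b\}]+[\{c\}]\ \in\ \Todd\{a,b,c\}.
\]
Let $f:\{a,b,c\}\to\{0,1\}$ send $a$ and $b$ to $0$, and $c$ to $1$. Then
$\Todd f(t)=[\{1\}]=\Todd i_1(*)$. Since
$i_c^\diamond=i_1^\diamond\cdot f_\diamond$, we get
\[
F(i_c^\diamond)[t]=F(i_1^\diamond\cdot(i_1)_\diamond)[*]=\{*\}.
\]
By the symmetry of $t$, also $F(i_a^\diamond)[t]=\{*\}$.

Now let $j:\{a,b\}\to\{a,b,c\}$ be the inclusion and $u:\{a,b\}\to1$ the unique
map. Then $u_\diamond\cdot j^\diamond=i_0^\diamond\cdot f_\diamond$, and the
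relation $i_0^\diamond\cdot(i_1)_\diamond$ is empty. So
\[
F(u_\diamond\cdot j^\diamond)[t]=F(i_0^\diamond\cdot(i_1)_\diamond)[*]=\emptyset .
\]
Since $F(u_\diamond)$ is the graph of a function, $F(j^\diamond)[t]$ is empty.
But $i_a$ factors through $j$, so $F(i_a^\diamond)$ factors through
$F(j^\diamond)$. Hence $F(i_a^\diamond)[t]$ is empty, a contradiction.
\end{proof}

\section{Conclusions}

Local monotonicity can be removed from the hypotheses of the Extension Theorem
for precisely one reason: a functor on relations can violate it only by being
at least as large as the powerset, and an extension of $T$ can violate it only
if $N$ is a minor of $T$. For an accessible $T$ over any quantale, there is
thus at most one functorial way of applying $T$ to relations, and it is the
lifting on which the cover modality of~\cite{bkpv,bkpv2} is based.

We have not described the extensions of functors that are not tame. They
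include one for every functor $\Rel{\CC}\to\CC$ that is not locally monotone,
and by Theorem~\ref{th:nosquares} a criterion for their existence would have to
be of a different kind from the BCC. Finding such a criterion remains open.

\end{document}
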